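\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Paz}{\PP_{\mathrm{Az}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sfc}{\mathsf{c}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\He}{He}

\title{Marked GUE-corners processes in vertically periodic dimer models}
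\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Aztec diamond with edge weights that have period $k$ along one side and are otherwise arbitrary. We prove that the dimers next to this side are described by independent marked GUE-corners processes, one at each turning point. The error is $O(1/\sigma)$ in total variation, where $\sigma$ is the standard deviation of the first particle measured in periods, and this rate is optimal. This proves a conjecture of Berggren and Bradinoff when the side has one turning point, and gives its replacement when there are several. All doubly periodic weights are covered, with no genericity assumption. For the two-periodic Aztec diamond of size $4N$ we show that the GUE limit persists exactly as long as the weight is $o(\sqrt N)$, and that a Plancherel measure of $U(\infty)$ appears at the threshold. The proofs rest on total positivity and a correlation inequality.
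\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Preface}

A random domino tiling of a large \emph{Aztec diamond} \cite{EKLP} is frozen along most of the boundary. The disordered region reaches the boundary only at isolated \emph{turning points}. For uniform weights, Johansson and Nordenstam \cite{JN} proved that the fluctuations at these points are given by the \emph{GUE-corners process}. Okounkov and Reshetikhin \cite{OR} found the same limit for plane partitions and predicted that it is universal. For uniform lozenge tilings of a large class of domains this was proved in \cite{AG}.

Less is known for periodic weights. A side may then carry several turning points, see \cite{BBo} for the Aztec diamond. Mkrtchyan \cite{Mkr} analyzed such points for plane partitions with weights that vary in one direction only, and found correlated copies of the GUE-corners process. Robert and Ruelle \cite{RR} obtained the GUE-corners process for the biased and the two-periodic Aztec diamond.

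The closest work to ours is that of Berggren and Bradinoff \cite{BBr}. They treat a family of $2\times\ell$ periodic weights with one turning point on each side, under a product constraint and assuming that the spectral curve has maximal genus. They discovered that the parities of the particles survive in the limit as independent \emph{marks}, and they conjectured that vertical period $k$ leads to independent marks in $\{0,\dots,k-1\}$.

In this paper we treat every period $k$ and all positive weights. No periodicity is needed in the horizontal direction, and the weights may depend on the size of the diamond. The quality of the approximation is governed by the variance of the first particle.

\subsection{The Aztec diamond and an interlacing particle system}

The Aztec diamond graph of size $n$ has black vertices $\mathrm b(t,x)=(2(n-t),2x+1)$, for $0\le t\le n$ and $0\le x<n$, and white vertices $\mathrm w(t,y)=(2(n-t)+1,2y)$, for $1\le t\le n$ and $0\le y\le n$. We call $t$ the \emph{level} and $x$ or $y$ the \emph{height}. Levels are thus counted from the right side. For $1\le t\le n$ and $0\le x<n$ there are four edges:
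\[
\begin{array}{c|cccc}
 &\text{south}&\text{west}&\text{east}&\text{north}\\ \hline
\text{white end}&\mathrm w(t,x)&\mathrm w(t,x+1)&\mathrm w(t,x)&\mathrm w(t,x+1)\\
\text{black end}&\mathrm b(t,x)&\mathrm b(t,x)&\mathrm b(t-1,x)&\mathrm b(t-1,x)\\
\text{weight}&a_t(x)&b_t(x)&c_t(x)&d_t(x)
\end{array}
\]
A dimer cover is chosen with probability proportional to the product of its weights. Our only standing assumption is that \emph{the functions $a_t,b_t,c_t,d_t:\ZZ\to(0,\infty)$ have period $k$}. The weights of \cite{BBr} have $k=2$ and are of the form
\begin{equation}\label{eq:bb}
b_t=d_t=1,\qquad (a_t(0),a_t(1))=(\alpha_{n+1-t}^{-1},\alpha_{n+1-t}),\qquad (c_t(0),c_t(1))=(\beta_{n+1-t}^{-1},\beta_{n+1-t}).
\end{equation}

Every cover has exactly $t$ south or west dimers on level $t$. We write them as $\mathrm w(t,v_s^t)\mathrm b(t,u_s^t)$, $1\le s\le t$, and call the $u^t_s$ \emph{particles}. They satisfy
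\begin{equation}\label{eq:pattern}
u_s^t<u_{s+1}^t,\qquad v_s^t-u_s^t\in\{0,1\},\qquad v_s^t\le u_s^{t-1}<v_{s+1}^t,
\end{equation}
see Lemma~\ref{lem:weight}. An integer array $\omega=(v_s^t,u_s^t)_{1\le s\le t\le T}$ satisfying \eqref{eq:pattern} is a \emph{pattern of depth $T$}. We identify it with its set of south and west edges. We fix $T\le n$ and denote the law of the pattern of depth $T$ by $\Paz$. This pattern determines the dimers at all white vertices of the first $T$ levels.

Define the $\ZZ\times\ZZ$ matrix $A_t$ by $A_t(x,x)=a_t(x)$ and $A_t(x+1,x)=b_t(x)$, with all other entries zero. Define also
\[
g_t(0)=1,\qquad \frac{g_t(x+1)}{g_t(x)}=\frac{c_t(x)}{d_t(x)},\qquad h_t(x)=\frac1{c_t(x)g_t(x)},\qquad \rho_t=\prod_{x=0}^{k-1}\frac{c_t(x)}{d_t(x)}.
\]
A function $\phi$ on $\ZZ$ has \emph{multiplier} $\rho$ if $\phi(x+k)=\rho\phi(x)$. Thus $g_t$ has multiplier $\rho_t$ and $h_t$ has multiplier $\rho_t^{-1}$. There will be one turning point for each distinct value of $\rho_t$. For \eqref{eq:bb} all $\rho_t$ equal $1$.

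Finally, put $Y=\lfloor u_1^1/k\rfloor$. For $\rho>0$ let $\mathcal L_\rho$ be the law of $Y$ reweighted by $(\rho/\rho_1)^Y$, and let $m(\rho)$ and $\sigma(\rho)$ be its mean and standard deviation. In particular,
\[
m:=m(\rho_1)=\EE Y,\qquad \sigma^2:=\sigma(\rho_1)^2=\operatorname{Var}Y.
\]

\subsection{The GUE-corners process}

Take an infinite GUE matrix whose entries have variance $1$, and let $\xi_1^r\le\dots\le\xi_r^r$ be the eigenvalues of its leading $r\times r$ block. The array $(\xi_s^r)$ is the \emph{GUE-corners process}. By \cite{Bar}, its first $R$ rows have the density
\begin{equation}\label{eq:gue}
\prod_{s<s'}(\xi_{s'}^R-\xi_s^R)\prod_{s=1}^R\varphi(\xi_s^R)\qquad\text{on the set }\{\xi_s^{r}\le\xi_s^{r-1}\le\xi_{s+1}^{r}\},
\end{equation}
where $\varphi$ is the standard normal density.

\subsection{The marked GUE-corners process}

A \emph{marked GUE-corners process} is obtained by attaching to each $\xi_s^r$ an independent mark whose law depends only on $r$. In \cite{BBr} the marks take two values. When the multipliers are not all equal, one eigenvalue corresponds to a group of dimers on consecutive levels, and the mark has to record the shape of this group.

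Let $\mathcal P=\{\rho_1,\dots,\rho_T\}$. For $\rho\in\mathcal P$, let $t_1<\dots<t_{R_\rho}$ be the levels $t\le T$ with $\rho_t=\rho$, and put $t_{R_\rho+1}=T+1$. Let $H_\rho\ge0$ be a nonzero function with multiplier $\rho^{-1}$.

\begin{definition}
For $1\le r\le R_\rho$, a \emph{strand of type $(\rho,r)$} is a sequence of pairs of integers $\gamma=(v^t,u^t)_{t_r\le t<t_{r+1}}$ such that $v^t-u^t\in\{0,1\}$ and, for $t_r<t<t_{r+1}$,
\[
v^t\le u^{t-1}\quad\text{if }\rho_t>\rho,\qquad v^t>u^{t-1}\quad\text{if }\rho_t<\rho.
\]
Its weight is
\[
\wt(\gamma)=\prod_{t_r\le t<t_{r+1}}g_t(v^t)A_t(v^t,u^t)h_{t+1}(u^t),
\]
where $h_{T+1}$ is to be read as $H_\rho$. A strand is \emph{normalized} if its last black height $u^{t_{r+1}-1}$ lies in $\{0,\dots,k-1\}$. We denote by $Z_{\rho,r}$ the total weight of the normalized strands, which is finite by Lemma~\ref{lem:strand}, and by $\nu_{\rho,r}=\wt/Z_{\rho,r}$ the resulting probability measure on them.
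\end{definition}

The weight is invariant under translation by $k$. For $r<R_\rho$, the law $\nu_{\rho,r}$ does not involve $H_\rho$ and depends only on the edge weights of the levels $t_r,\dots,t_{r+1}$.

Take independent GUE-corners processes $(\xi_s^{\rho,r})_{1\le s\le r\le R_\rho}$, $\rho\in\mathcal P$, with independent marks $\gamma_s^{\rho,r}\sim\nu_{\rho,r}$. Translate each strand $\gamma_s^{\rho,r}$ upwards by $kX_s^{\rho,r}$, where
\begin{equation}\label{eq:model}
X_s^{\rho,r}=\lfloor m(\rho)+\sigma(\rho)\xi_s^{\rho,r}\rfloor .
\end{equation}
Together, the translated strands form a random set of south and west edges. We denote its law by $\QQ$.

\subsection{Main results}

We write $\TV$ for the total variation distance.

\begin{theorem}\label{thm:main}
For all $n\ge T$, all $k\ge1$ and all positive weights of vertical period $k$, with $H_\rho$ given by \eqref{eq:H},
\[
\TV(\Paz,\QQ)\le \frac C\sigma .
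\]
The constant $C$ depends only on $T$ and the ratios $\rho_t/\rho_1$, $t\le T$. If moreover $n>k$ and all weights lie in $[K^{-1},K]$, then $\sigma^2\ge cn$ with $c=c(k,K)>0$.
\end{theorem}

The order $1/\sigma$ cannot be improved, and for fixed $k$ the condition $\sigma\to\infty$ is necessary for a GUE limit, see Remark~\ref{rem:sharp}. When the multipliers agree, a strand is a single edge, and we obtain the conjecture of \cite{BBr}.

\begin{corollary}\label{cor:conj}
Let $T<n$ and $\rho_1=\dots=\rho_{T+1}$. Let $(\xi_s^t)$ be a GUE-corners process with independent marks $j_s^t\in\{0,\dots,k-1\}$ of law
\begin{equation}\label{eq:marks}
\PP(j_s^t=j)\ \propto\ \big(a_t(j)g_t(j)+b_t(j)g_t(j+1)\big)h_{t+1}(j).
\end{equation}
Then the laws of $(u_s^t)_{s\le t\le T}$ and $\big(k\lfloor m+\sigma\xi_s^t\rfloor+j_s^t\big)_{s\le t\le T}$ are within $C/\sigma$ in total variation, where $C$ depends only on $T$.
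\end{corollary}

For \eqref{eq:bb}, the odds of $j=1$ in \eqref{eq:marks} are $\alpha_{n+1-t}/\beta_{n-t}$, as in \cite{BBr}. The convergence theorem of that paper therefore holds without the product constraint and the genus assumption, and with the rate $n^{-1/2}$. See Section~\ref{sec:k2} for the scaling constants.

Next, let the weights be independent of $n$ and have period $\ell$ in $t$. For $\rho\in\{\rho_1,\dots,\rho_\ell\}$ put $r_\rho(t)=\#\{t'\le t:\rho_{t'}=\rho\}$. Split the $t$ south and west dimers of level $t$ into consecutive groups of sizes $r_\rho(t)$, with $\rho$ increasing from bottom to top. Let $u^t_{\rho,s}$ be the $s$th particle of group $\rho$.

\begin{theorem}\label{thm:periodic}
For arbitrary positive $k\times\ell$ periodic weights there are constants $\tau_\rho$, strictly increasing in $\rho$, and $\varsigma_\rho>0$, given by \eqref{eq:constants}, such that
\[
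\left(\frac{u^t_{\rho,s}-kn\tau_\rho}{k\varsigma_\rho\sqrt n}\right)_{\rho,t,s}\longrightarrow\left(\xi_s^{\rho,r_\rho(t)}\right)_{\rho,t,s}
\]
in finite-dimensional distributions as $n\to\infty$. Jointly with this, the $s$th dimers of group $\rho$ on the levels with $r_\rho(t)=r$, normalized by a common translation in $k\ZZ$, converge to $\gamma_s^{\rho,r}\sim\nu_{\rho,r}$. The marked GUE-corners processes $(\xi^{\rho,r}_s,\gamma^{\rho,r}_s)$ for different $\rho$ are independent.
\end{theorem}

By symmetry, Theorem~\ref{thm:periodic} applies to each of the four sides. It also shows that the conjecture needs equal multipliers: otherwise the particles separate into several groups at distances of order $n$.

Since Theorem~\ref{thm:main} is uniform in the weights, it applies to a second question of \cite[Section 1.6]{BBr}. The \emph{two-periodic Aztec diamond} is \eqref{eq:bb} with $\alpha_i=\beta_i=\sa^{(-1)^i}$. The question is what happens at the turning point when $\sa$ grows with the size.

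\begin{theorem}\label{thm:two}
Consider the two-periodic Aztec diamond of size $n=4N$ with $\sa=\sa(N)\ge1$, and let $N\to\infty$.
\begin{enumerate}
\item[(i)] If $N/\sa^2\to\infty$, then $(\sa+\sa^{-1})(u_s^t-2N)/(2\sqrt N)$ converges to the GUE-corners process.
\item[(ii)] Suppose that $N/(2\sa^2)\to\vartheta\in[0,\infty)$, and define $p_\vartheta$ by $\sum_x p_\vartheta(x)z^x=e^{\vartheta(z+z^{-1}-2)}$. For every $T$ and every integer array with $\lambda_s^t\le\lambda_s^{t-1}\le\lambda_{s+1}^t$,
\[
\PP\big(u_s^t=2N-t+2(s-1)+2\lambda_s^t\text{ for }s\le t\le T\big)\longrightarrow\det\big[p_\vartheta(\lambda_s^T+s-s')\big]_{s,s'=1}^T .
\]
\end{enumerate}
\end{theorem}

The limits in (ii) form a consistent family of probability measures on Gelfand--Tsetlin patterns, namely the Plancherel measure of $U(\infty)$ with both parameters equal to $\vartheta$ \cite{BK}. For $\vartheta=0$ the particles are frozen.

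The proof of Theorem~\ref{thm:main} does not use the inverse Kasteleyn matrix. We sum out the levels one at a time, as was done for special weights in \cite{FF,RR}, using the matrix form of domino shuffling \cite{Pro,BD,CD}. This replaces most of the diamond by $T$ non-colliding walks with adjacent starting points. The key step is to move these starting points a full period apart. A correlation inequality shows that this costs no more than a translation by $T-1$ periods. The new measure is expressed through a single walk, which by total positivity reduces to sums of independent Bernoulli variables.

\subsection{Outlook on further developments}

Our bound is not uniform as distinct multipliers approach each other. When their ratios are $1+O(1/\sigma)$ we expect the corners of a GUE matrix with an external source, but we do not prove this. We also do not track the dependence on $T$, and we do not prove pointwise convergence of correlation kernels. Without vertical periodicity the picture can be different: for the disordered weights of \cite{DVP} the turning points fluctuate on the scale $n^{2/3}$.

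\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} derives the law of the first $T$ levels and the consequences of total positivity that we need. In Section~\ref{sec:conv} we introduce the comparison measure and deduce the convergence results. Its asymptotic analysis is carried out in Section~\ref{sec:asym}, and the scaling parameters are studied in Section~\ref{sec:param}. Theorem~\ref{thm:two} is proved in Section~\ref{sec:two}.

\section{Preliminaries}\label{sec:prelim}

Matrices are indexed by $\ZZ$ and act on functions on $\ZZ$. We write $\delta_x$ for the unit vectors, $\langle\phi,f\rangle=\sum_x\phi(x)f(x)$, and $(Sf)(x)=f(x-k)$. In a product $\phi A$, the function $\phi$ is a row vector.

\subsection{The Aztec diamond dimer model}

For a pattern of depth $T$ put
\[
W_T(\omega)=\prod_{t=1}^TW^{(t)},\qquad W^{(t)}=\prod_{s=1}^{t-1}h_t(u_s^{t-1})\prod_{s=1}^tg_t(v_s^t)A_t(v_s^t,u_s^t).
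\]
We set $W_T=0$ on arrays that are not patterns.

\begin{lemma}\label{lem:weight}
Dimer covers correspond bijectively to patterns of depth $n$ with $u^n=(0,\dots,n-1)$. The weight of a cover is a constant multiple of $W_n(\omega)$.
\end{lemma}

\begin{proof}
The east and north edges with index $t$ form the path $\mathrm w(t,0),\mathrm b(t-1,0),\mathrm w(t,1),\dots,\mathrm w(t,n)$. Remove the vertices covered by south and west dimers. The rest has a perfect matching if and only if the removed vertices alternate in color, beginning and ending with white, and the matching is then unique. By induction on $t$, this gives the number of dimers and \eqref{eq:pattern}. Conversely, \eqref{eq:pattern} and $u^n=(0,\dots,n-1)$ force all heights to lie in the allowed ranges.

Put $u_0^{t-1}=-1$. A remaining vertex $\mathrm b(t-1,x)$ is covered by an east edge if $u_{s-1}^{t-1}<x<v_s^t$ for some $s$, and by a north edge otherwise. The weight of the matching of the path is therefore
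\[
\prod_{x=0}^{n-1}d_t(x)\ \prod_{s=1}^t\frac{g_t(v_s^t)}{g_t(u_{s-1}^{t-1}+1)}\ \prod_{s=1}^{t-1}\frac1{d_t(u_s^{t-1})}.
\]
It remains to use $g_t(0)=1$ and $d_t(x)g_t(x+1)=1/h_t(x)$.
\end{proof}

\subsection{An interlacing particle system}

A \emph{step matrix} $A$ has entries $A(x,x)=a(x)$ and $A(x+1,x)=b(x)$. A \emph{difference matrix} $B$ has entries $B(x,x)=-c(x)$ and $B(x+1,x)=d(x)$. Here $a,b,c,d$ are positive and $k$-periodic, and all other entries vanish. These matrices commute with $S$. The difference matrix $B_t$ built from $c_t,d_t$ satisfies
\begin{equation}\label{eq:tele}
g_t(y)(B_tf)(y)=\frac{f}{h_t}(y-1)-\frac f{h_t}(y).
\end{equation}
For a step matrix, $A(v,u')A(v',u)=0$ whenever $v<v'$ and $u<u'$. Hence, for strictly increasing sequences,
\begin{equation}\label{eq:minor}
\det[A(v_s,u_{s'})]_{s,s'}=\prod_sA(v_s,u_s).
\end{equation}
The next lemma is the domino shuffle in matrix form, compare \cite{BD,CD}.

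\begin{lemma}\label{lem:shuffle}
There are products $M_t$ of $n-t$ step matrices, with $M_n=I$, and difference matrices $\tilde B_t$ such that
\begin{equation}\label{eq:inter}
B_tM_{t-1}=A_tM_t\tilde B_t,\qquad 1\le t\le n.
\end{equation}
\end{lemma}

\begin{proof}
Given $A$ and $B$ as above, put $D=ad+bc$ and define $A'$ and $B'$ by
\[
a'(x)=\frac aD(x),\qquad b'(x)=\frac bD(x+1),\qquad c'(x)=\frac cD(x),\qquad d'(x)=\frac dD(x+1).
\]
Then $BA'=AB'$, since both sides map $\delta_x$ to
\[
-\frac{ac}D(x)\,\delta_x+\Big(\frac{ad}D(x)+\frac{ad}D(x+1)-1\Big)\delta_{x+1}+\frac{bd}D(x+1)\,\delta_{x+2}.
\]
Suppose $M_t$ has been constructed. Start with $B=B_t$ and apply this rule to the $n-t+1$ factors of $A_tM_t$ from left to right, replacing $B$ by $B'$ each time. Let $M_{t-1}$ be the product of the matrices $A'$, and let $\tilde B_t$ be the last $B'$.
\end{proof}

\begin{lemma}\label{lem:sum}
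Let $f_1,\dots,f_t$ and $f_2',\dots,f_t'$ be finitely supported functions with $A_tf_j=B_tf_j'$ for $j\ge2$. For every strictly increasing $u^{t-1}$,
\[
\sum_{v^t,u^t}W^{(t)}\det[f_j(u_s^t)]_{s,j=1}^t=\langle g_t,A_tf_1\rangle\det[f'_{j+1}(u_s^{t-1})]_{s,j=1}^{t-1},
\]
where the sum is over all $v^t,u^t$ that satisfy \eqref{eq:pattern}.
\end{lemma}

\begin{proof}
By \eqref{eq:minor} and the Cauchy--Binet formula, the sum over $u^t$ equals
\[
\prod_{s<t}h_t(u_s^{t-1})\,\det\big[g_t(v_s^t)(A_tf_j)(v_s^t)\big]_{s,j=1}^t .
\]
The variable $v_s^t$ ranges over $(u_{s-1}^{t-1},u_s^{t-1}]$, where now $u_0^{t-1}=-\infty$ and $u_t^{t-1}=+\infty$. Perform this sum in row $s$, and then add to each row all later rows. The entry $(s,j)$ becomes the sum of $g_t(y)(A_tf_j)(y)$ over $y>u_{s-1}^{t-1}$. For $j\ge2$ this sum telescopes by \eqref{eq:tele}. It equals $0$ if $s=1$ and $(f_j'/h_t)(u_{s-1}^{t-1})$ if $s\ge2$. Expanding along the first row gives the claim.
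\end{proof}

\begin{proposition}\label{prop:law}
For any matrices as in Lemma~\ref{lem:shuffle},
\[
\Paz(\omega)\ \propto\ W_T(\omega)\det[M_T(u_s^T,j-1)]_{s,j=1}^T .
\]
\end{proposition}

\begin{proof}
For $T=n$ this is Lemma~\ref{lem:weight}. To pass from depth $t$ to depth $t-1$, note that $\delta_0,\tilde B_t\delta_0,\dots,\tilde B_t\delta_{t-2}$ is a basis of the span of $\delta_0,\dots,\delta_{t-1}$. Up to a nonzero constant, the determinant at depth $t$ is therefore $\det[f_j(u_s^t)]$, with $f_1=M_t\delta_0$ and $f_j=M_t\tilde B_t\delta_{j-2}$ for $j\ge2$. By \eqref{eq:inter}, Lemma~\ref{lem:sum} applies with $f_j'=M_{t-1}\delta_{j-2}$.
\end{proof}

\subsection{Total positivity}

Let $M$ be a product of step matrices and put $\chi=M\delta_0$. By \eqref{eq:minor} and Cauchy--Binet, all minors of $M$ are nonnegative. Let $\phi\ge0$ have multiplier $\rho$ and satisfy $\langle\phi,\chi\rangle>0$. We write $\mu_\phi$ for the law of $\lfloor x/k\rfloor$ when $x$ has law proportional to $\phi(x)\chi(x)$.

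Two laws are \emph{$r$-close} if they have a coupling in which the variables differ by at most $r$. Their means then differ by at most $r$, and so do their standard deviations.

\begin{lemma}\label{lem:tp}
\begin{enumerate}
\item[(a)] The polynomial $\sum_X z^X\sum_{j=0}^{k-1}\phi(j)\chi(j+kX)$ has all its zeros in $(-\infty,0]$. Consequently $\mu_\phi$ is the law of a sum of independent Bernoulli variables.
\item[(b)] If $\phi$ and $\phi'$ have the same multiplier, then $\mu_\phi$ and $\mu_{\phi'}$ are $1$-close.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $p(X)$ be the coefficient of $z^X$. Then $p(X-X')=\sum_{j=0}^{k-1}\phi(j)M(j+kX,kX')$. By multilinearity in the rows, every minor of this Toeplitz matrix is a nonnegative combination of minors of $M$. By the theorem of Aissen, Schoenberg and Whitney \cite{ASW}, a nonzero polynomial whose Toeplitz matrix has nonnegative minors has only real nonpositive zeros. Since $\mu_\phi(X)\propto\rho^Xp(X)$, the generating function of $\mu_\phi$ is a product of Bernoulli generating functions.

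(b) For $0\le j\le k$ put $\mu_j(X)\propto\rho^X\chi(j+kX)=\rho^XM(j,-kX)$, omitting those $j$ for which this vanishes identically. Since $\chi(0)>0$, the laws $\mu_0$ and $\mu_k$ are defined, and $\mu_k$ is $\mu_0$ shifted by $-1$. The $2\times2$ minors of $M$ give $\mu_i(X')\mu_j(X)\ge\mu_i(X)\mu_j(X')$ for $i<j$ and $X<X'$. Hence each $\mu_j$ lies between $\mu_k$ and $\mu_0$ in the stochastic order. The same holds for $\mu_\phi$ and $\mu_{\phi'}$, which are mixtures of the $\mu_j$. The quantile coupling proves the claim.
\end{proof}

By Proposition~\ref{prop:law} with $T=1$, the law of $u_1^1$ is proportional to $(g_1A_1)(x)\,(M_1\delta_0)(x)$. So $Y$ is a sum of $\lfloor(n-1)/k\rfloor$ independent Bernoulli variables, and passing to $\mathcal L_\rho$ multiplies their odds by $\rho/\rho_1$. It follows that
\begin{equation}\label{eq:tilt}
\sigma^2\le\frac n{4k},\qquad \min\Big(\frac\rho{\rho_1},\frac{\rho_1}\rho\Big)\sigma^2\le\sigma(\rho)^2\le\max\Big(\frac\rho{\rho_1},\frac{\rho_1}\rho\Big)\sigma^2,\qquad \rho\,m'(\rho)=\sigma(\rho)^2 .
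\end{equation}

\subsection{Strands}

From here to the end of Section~\ref{sec:asym}, the constants $c,C>0$ and those implicit in $O(\cdot)$ depend only on $T$ and the ratios $\rho_t/\rho_1$, $t\le T$. The \emph{range} of a strand is the smallest interval containing all its heights.

\begin{lemma}\label{lem:strand}
We have $Z_{\rho,r}<\infty$, and the expected length of the range under $\nu_{\rho,r}$ is at most $Ck$.
\end{lemma}

\begin{proof}
For $t_r<t<t_{r+1}$, define the gap at $t$ to be $u^{t-1}-v^t$ if $\rho_t>\rho$, and $v^t-u^{t-1}-1$ if $\rho_t<\rho$. A normalized strand is freely specified by its last black height, the numbers $v^t-u^t\in\{0,1\}$, and the gaps, which are nonnegative integers. Increasing the gap at $t$ by $k$ translates the part of the strand before level $t$ by $\pm k$. This multiplies the weight by $\min(\rho/\rho_t,\rho_t/\rho)<1$. Hence the total weight is finite, and $\lfloor\mathrm{gap}/k\rfloor$ is geometric with this ratio.
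\end{proof}

\section{Convergence to the marked GUE-corners process}\label{sec:conv}

In this section and the next, $M=M_T$ and $\chi=M\delta_0$. The functions in Theorem~\ref{thm:main} are
\begin{equation}\label{eq:H}
H_\rho(x)=\sum_{X\in\ZZ}\rho^X\chi(x+kX).
\end{equation}
For integers $J=(j_1<\dots<j_T)$ define a probability measure by
\[
\PP_J(\omega)\ \propto\ W_T(\omega)\det[M(u_s^T,j_{s'})]_{s,s'=1}^T .
\]
The right side is nonnegative and finitely supported. It is positive at the pattern $v_s^t=u_s^t=j_s$. By Proposition~\ref{prop:law}, $\Paz$ corresponds to $J_0=(0,1,\dots,T-1)$. We write $\PP_+$ and $\PP_-$ for the measures that correspond to
\[
J_+=(0,k,\dots,(T-1)k),\qquad J_-=(-(T-1)k,\dots,-k,0).
\]
Coordinatewise, $J_-\le J_0\le J_+$. Translation by $k$ multiplies $W_T$ by a constant, so $\PP_-$ is the translate of $\PP_+$ by $-(T-1)k$.

We use the four functions theorem of Ahlswede and Daykin \cite{AD}. It states that if $f_1,\dots,f_4\ge0$ are finitely supported on $\ZZ^d$ and $f_1(x)f_2(y)\le f_3(x\wedge y)f_4(x\vee y)$ for all $x,y$, then $\sum f_1\sum f_2\le\sum f_3\sum f_4$. Here $\wedge$ and $\vee$ are the coordinatewise minimum and maximum. Part (a) below is an instance of Holley's inequality \cite{Hol}.

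\begin{lemma}\label{lem:sandwich}
\begin{enumerate}
\item[(a)] If $J\le J'$, then $\PP_J$ is stochastically dominated by $\PP_{J'}$. This remains true if both measures are reweighted by the same positive function of $u_1^1$.
\item[(b)] $\TV(\Paz,\PP_+)\le\TV(\PP_-,\PP_+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand the determinant by Cauchy--Binet and \eqref{eq:minor}. The unnormalized weight of $\omega$ becomes $\sum_\eta F(\omega,\eta,J)$, where $\eta$ lists the intermediate positions of $T$ non-colliding walks. The function $F$ is a product of functions of one coordinate, indicators $\one\{x<y\}$ and $\one\{x\le y\}$, and entries $A(x,y)$ of step matrices. Each such factor $f$ satisfies $f(p)f(q)\le f(p\wedge q)f(p\vee q)$. For a step matrix this holds because the left side vanishes when $p$ and $q$ are incomparable. So $F$ satisfies the same inequality. The four functions theorem in the variable $\eta$ now gives
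\begin{equation}\label{eq:holley}
\PP_J(\omega)\PP_{J'}(\omega')\le\PP_J(\omega\wedge\omega')\PP_{J'}(\omega\vee\omega'),\qquad J\le J'.
\end{equation}
Reweighting by a function of one coordinate preserves \eqref{eq:holley}.

(a) Let $\mathcal U$ be a decreasing set of arrays. Apply the four functions theorem to $\PP_J\one_{\mathcal U^c}$, $\PP_{J'}\one_{\mathcal U}$, $\PP_J\one_{\mathcal U}$ and $\PP_{J'}\one_{\mathcal U^c}$. It gives $(1-\PP_J(\mathcal U))\PP_{J'}(\mathcal U)\le\PP_J(\mathcal U)(1-\PP_{J'}(\mathcal U))$, that is, $\PP_{J'}(\mathcal U)\le\PP_J(\mathcal U)$.

(b) Let $\mathcal U$ be the set of all $\omega'$ such that $\omega'\le\omega$ for some $\omega$ with $\Paz(\omega)>\PP_+(\omega)$. For such a pair, \eqref{eq:holley} reads $\Paz(\omega)\PP_+(\omega')\le\Paz(\omega')\PP_+(\omega)$, and so $\PP_+(\omega')\le\Paz(\omega')$. Thus $\Paz\ge\PP_+$ on $\mathcal U$, while $\Paz\le\PP_+$ off $\mathcal U$. Since $\mathcal U$ is decreasing, (a) gives
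\[
\TV(\Paz,\PP_+)=\Paz(\mathcal U)-\PP_+(\mathcal U)\le\PP_-(\mathcal U)-\PP_+(\mathcal U)\le\TV(\PP_-,\PP_+).\qedhere
\]
\end{proof}

It therefore suffices to study $\PP_+$. The following result is proved in Section~\ref{sec:asym}.

\begin{theorem}\label{thm:plus}
We have $\TV(\PP_+,\QQ)\le C/\sigma$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\QQ_-$ be the translate of $\QQ$ by $-(T-1)k$. It arises from \eqref{eq:model} by subtracting $(T-1)/\sigma(\rho)$ from the $R_\rho$ diagonal entries of each GUE matrix. These entries are independent standard normal variables, so $\TV(\QQ_-,\QQ)\le C/\sigma$ by \eqref{eq:tilt}. Also $\TV(\PP_-,\QQ_-)=\TV(\PP_+,\QQ)$. By Lemma~\ref{lem:sandwich}(b) and Theorem~\ref{thm:plus},
\[
\TV(\Paz,\QQ)\le\TV(\PP_-,\PP_+)+\TV(\PP_+,\QQ)\le3\TV(\PP_+,\QQ)+\TV(\QQ_-,\QQ)\le C/\sigma .
\]
The lower bound on $\sigma^2$ is Proposition~\ref{prop:var} below.
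\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
Apply Theorem~\ref{thm:main} at depth $T+1$. For $t\le T$, a strand of type $(\rho_1,t)$ is one edge $(v,u)$ of weight $g_t(v)A_t(v,u)h_{t+1}(u)$. Summing over $v$ gives \eqref{eq:marks}. Now forget level $T+1$ and the white heights.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
To treat the levels up to $t_0$, apply Theorem~\ref{thm:main} with $T=t_0+\ell$. The laws of the strands that meet these levels do not involve $H_\rho$, so they do not depend on $n$. By Proposition~\ref{prop:constants} below, $m(\rho)=n\tau_\rho+O(1)$ and $\sigma(\rho)^2=n\varsigma_\rho^2+O(1)$, with errors depending on the weights. By Lemma~\ref{lem:strand} the lengths of the strands are tight. So with probability tending to one the strands are ordered first by $\rho$ and then by $\xi_s^{\rho,r}$. The theorem now follows from \eqref{eq:model}.
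\end{proof}

\begin{remark}\label{rem:sharp}
Take uniform weights, $k=1$ and $T=2$. By \eqref{eq:gue}, the event $\{u_1^2=u_1^1,\ v_1^2=u_1^2+1\}$ has $\QQ$-probability at least $c/\sigma$ for large $n$. It violates \eqref{eq:pattern}, so the rate in Theorem~\ref{thm:main} is attained. If $k$ is fixed and $\sigma$ stays bounded along a sequence of models, then $u_1^1$ has an atom whose mass is bounded below. No affine rescaling of it can then have a Gaussian limit.
\end{remark}

\section{Asymptotic analysis of the comparison measure}\label{sec:asym}

We now prove Theorem~\ref{thm:plus}. We may assume that $\sigma$ exceeds a large constant. By \eqref{eq:tilt}, all $\sigma(\rho)$, $\rho\in\mathcal P$, are then comparable to $\sigma$, and $n\ge T+k$. Since $\chi>0$ on $\{0,\dots,n-T\}$, the functions $H_\rho$ are positive.

\subsection{An exact formula}

Put $\nabla_\rho=\rho^{-1}S-I$ and
\[
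E_t(x,y)=h_t(x)g_t(y)\one\{y\le x<y+k\}.
\]
The matrix $E_t$ commutes with $S$, and \eqref{eq:tele} gives $B_tE_t=\nabla_{\rho_t}$. Define
\[
\chi_T=\chi,\qquad\chi_{t-1}=E_tA_t\chi_t,\qquad \psi_i^t=\nabla_{\rho_{i+1}}\cdots\nabla_{\rho_t}\chi_t\quad(1\le i\le t\le T).
\]
Then $\psi_t^t=\chi_t$, and $B_t\psi_i^{t-1}=A_t\psi_i^t$ for $i<t$. Moreover $\psi_i^T=\Pi_i(S)\chi$, where $\Pi_i(z)=\prod_{i<t\le T}(z/\rho_t-1)$ has degree $T-i$ and a positive leading coefficient. Since $M\delta_{jk}=S^j\chi$, the determinant defining $\PP_+$ is a positive multiple of $\det[\psi^T_{T+1-j}(u_s^T)]$. Applying Lemma~\ref{lem:sum} for $t=T,\dots,1$ computes the normalization:
\begin{equation}\label{eq:plus}
\PP_+(\omega)=\frac{W_T(\omega)\det[(\Pi_{T+1-j}(S)\chi)(u_s^T)]_{s,j=1}^T}{\kappa_1\cdots\kappa_T},\qquad\kappa_i=\langle g_i,A_i\chi_i\rangle .
\end{equation}
Stopping one step earlier shows that
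\begin{equation}\label{eq:first}
\PP_+(u_1^1=x)\ \propto\ (g_1A_1)(x)\,\chi_1(x).
\end{equation}

For a polynomial $q$, define $L_{\rho,d}(q)$ by $q(z)=\sum_dL_{\rho,d}(q)(z/\rho-1)^d$. By Hermite interpolation, the $T$ functionals $L_{\rho,d}$ with $\rho\in\mathcal P$ and $0\le d<R_\rho$ have a dual basis $q_{\rho,d}$ among the polynomials of degree less than $T$.

\begin{lemma}\label{lem:exact}
We have
\[
\PP_+(\omega)=\frac{W_T(\omega)\,\big|\det[(q_{\rho,d}(S)\chi)(u_s^T)]_{s,(\rho,d)}\big|}{\prod_{\rho\in\mathcal P}\prod_{r=1}^{R_\rho}Z_{\rho,r}^{\,r}} .
\]
\end{lemma}

\begin{proof}
Let $\varpi_i$ be the product of $|1-\rho_i/\rho_t|$ over all $i<t\le T$ with $\rho_t\ne\rho_i$. Associate with $i$ the functional $L_i=L_{\rho_i,d}$, where $d=\#\{i<t\le T:\rho_t=\rho_i\}$. This lists the $T$ functionals above. Comparing orders of vanishing gives $L_{i'}(\Pi_i)=0$ for $i'>i$, and $|L_i(\Pi_i)|=\varpi_i$. So the determinant in \eqref{eq:plus} equals $\prod_i\varpi_i$ times the absolute value in the statement.

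It remains to show that, for $\rho=\rho_i$ and $i=t_r$,
\begin{equation}\label{eq:kappa}
\kappa_i=\varpi_i\,Z_{\rho,r}Z_{\rho,r+1}\cdots Z_{\rho,R_\rho}.
\end{equation}
We evaluate $\kappa_i=\langle g_iA_iE_{i+1}A_{i+1}\cdots E_TA_T,\chi\rangle$ from left to right. Every row vector $\phi$ met along the way has multiplier $\rho$, so $\phi h_t$ has multiplier $\rho/\rho_t$. Summing a geometric series gives
\[
(\phi E_t)(y)=g_t(y)\sum_{x=y}^{y+k-1}(\phi h_t)(x)=g_t(y)\times
\begin{cases}
|1-\rho/\rho_t|\sum_{x\ge y}(\phi h_t)(x),&\rho_t>\rho,\\[2pt]
|1-\rho/\rho_t|\sum_{x<y}(\phi h_t)(x),&\rho_t<\rho,\\[2pt]
\sum_{x=0}^{k-1}(\phi h_t)(x),&\rho_t=\rho.
\end{cases}
\]
The first two cases extend the current strand by one level and contribute one factor of $\varpi_i$. The third case completes the sum over normalized strands, contributes the corresponding $Z$, and starts the next strand with $g_t$. At the end, $\langle\phi,\chi\rangle=\sum_{x=0}^{k-1}\phi(x)H_\rho(x)$ completes $Z_{\rho,R_\rho}$. This proves \eqref{eq:kappa}.
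\end{proof}

\subsection{Local analysis}

For $0\le j<k$ put $p_{\rho,j}(X)=\chi(j+kX)/H_\rho(j+kX)=\rho^X\chi(j+kX)/H_\rho(j)$. This is the law $\mu_\phi$ for a function $\phi$ with multiplier $\rho$ supported on $j+k\ZZ$. Write $\nabla p(X)=p(X-1)-p(X)$. Since $H_\rho$ has multiplier $\rho^{-1}$, every polynomial $q$ satisfies
\begin{equation}\label{eq:q}
\frac{(q(S)\chi)(j+kX)}{H_\rho(j+kX)}=\sum_dL_{\rho,d}(q)\,\nabla^dp_{\rho,j}(X).
\end{equation}

\begin{lemma}\label{lem:center}
The laws $p_{\rho,j}$ and $\mathcal L_\rho$ are $2T$-close.
\end{lemma}

\begin{proof}
Reweight $\PP_-$, $\Paz$ and $\PP_+$ by $(\rho/\rho_1)^Y$, and let $\mathcal L_\rho^+$ be the law of $Y$ under the last of these. Under the first, the law of $Y$ is $\mathcal L_\rho^+$ shifted by $1-T$. By Lemma~\ref{lem:sandwich}(a), $\mathcal L_\rho$ and $\mathcal L_\rho^+$ are $(T-1)$-close.

The function $\phi(x)=(g_1A_1)(x)(\rho/\rho_1)^{\lfloor x/k\rfloor}$ has multiplier $\rho$. We have $\chi_1=\Gamma\chi$ with $\Gamma=E_2A_2\cdots E_TA_T$. This matrix is nonnegative, commutes with $S$, and $\Gamma(x,x')=0$ unless $0\le x-x'\le(T-1)k$. Choose $(x,x')$ with probability proportional to $\phi(x)\Gamma(x,x')\chi(x')$. By \eqref{eq:first}, $\lfloor x/k\rfloor$ has law $\mathcal L_\rho^+$, while $\lfloor x'/k\rfloor$ has law $\mu_{\phi\Gamma}$. So these two laws are $(T-1)$-close. Finally, $\mu_{\phi\Gamma}$ and $p_{\rho,j}$ are $1$-close by Lemma~\ref{lem:tp}(b).
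\end{proof}

Deducing local limit theorems from real zeros is classical, see \cite{Ben}. We need a version for finite differences. Let $\He_d$ be the monic Hermite polynomials, so that $\He_d\varphi=(-1)^d\varphi^{(d)}$.

\begin{lemma}\label{lem:llt}
For $\rho\in\mathcal P$, $0\le d<T$, $X\in\ZZ$ and $\xi=(X-m(\rho))/\sigma(\rho)$,
\[
\sigma(\rho)^{d+1}\nabla^dp_{\rho,j}(X)=\He_d(\xi)\varphi(\xi)+O\big(\sigma^{-1}e^{-|\xi|/2}\big).
\]
\end{lemma}

\begin{proof}
Let $\bar m$ and $\bar\sigma$ be the mean and standard deviation of $p=p_{\rho,j}$. By Lemma~\ref{lem:center} they are within $2T$ of $m(\rho)$ and $\sigma(\rho)$. Using them instead changes $\xi$ by $O((1+|\xi|)/\sigma)$ and the prefactor by a factor $1+O(1/\sigma)$. So it suffices to prove the estimate with $\bar m$, $\bar\sigma$ and the error $O(\sigma^{-1}e^{-|\xi|})$.

Let $f$ be the characteristic function of the standardized law. Then
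\[
\bar\sigma^{d+1}\nabla^dp(X)=\frac1{2\pi}\int_{-\pi\bar\sigma}^{\pi\bar\sigma}\big(\bar\sigma(e^{\ii\theta/\bar\sigma}-1)\big)^df(\theta)e^{-\ii\theta\xi}\,d\theta .
\]
The integrand is entire and has period $2\pi\bar\sigma$. We may thus move the contour to $\operatorname{Im}\theta=\pm1$, with the sign chosen so that $|e^{-\ii\theta\xi}|=e^{-|\xi|}$.

By Lemma~\ref{lem:tp}(a), $p$ is the law of a sum of independent Bernoulli variables. For one such variable with parameter $q$, the third derivative of $\log(1-q+qe^\zeta)$ is $O(q(1-q))$ on $|\zeta|\le1$. Hence $\log f(\theta)=-\theta^2/2+O(|\theta|^3/\bar\sigma)$ for $|\theta|\le\bar\sigma$. For real $|x|\le1$ and $|y|\le\pi$ we also have
\[
|1-q+qe^{x+\ii y}|^2=(1-q+qe^x)^2-2q(1-q)e^x(1-\cos y)\le(1-q+qe^x)^2e^{-cq(1-q)y^2}.
\]
Hence $|f(\theta)|\le f(\pm\ii)e^{-c(\operatorname{Re}\theta)^2}\le Ce^{-c|\theta|^2}$ on the contour. Using the expansion for $|\theta|\le\bar\sigma^{1/3}$ and this bound elsewhere, we get
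\[
\big(\bar\sigma(e^{\ii\theta/\bar\sigma}-1)\big)^df(\theta)=(\ii\theta)^de^{-\theta^2/2}+O\big(\sigma^{-1}e^{-c|\theta|^2}\big)
\]
on the contour. Over the whole horizontal line, the main term contributes $\He_d(\xi)\varphi(\xi)$. Its part with $|\operatorname{Re}\theta|>\pi\bar\sigma$ is $O(\sigma^{-1}e^{-|\xi|})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:plus}}

We call $\mathbf d=(X_s^{\rho,r},\gamma_s^{\rho,r})$ the \emph{data} of the model \eqref{eq:model}, and write $\QQ(\mathbf d)$ for their probability. We consider only data in which each array $X^\rho$ interlaces weakly. The data are \emph{good} if the ranges of any two translated strands are more than $k$ apart, and strands with smaller $\rho$ lie below strands with larger $\rho$.

\paragraph{Step 1: bad data are rare.}
Let $\mathcal D$ be $1$ plus the sum of the lengths of all ranges divided by $k$. It is independent of the eigenvalues, and $\EE\mathcal D\le C$ by Lemma~\ref{lem:strand}. If two strands with the same $\rho$ come within distance $k$, their eigenvalues differ by at most $C\mathcal D/\sigma$. By interlacing, the density \eqref{eq:gue} is at most $C\exp(-c\sum_{r,s}(\xi_s^r)^2)$, so the difference of two of the eigenvalues has a bounded density. This event therefore has probability $O(1/\sigma)$.

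If $\rho<\rho'$ belong to $\mathcal P$, then $m(\rho')-m(\rho)\ge c\sigma^2$ by \eqref{eq:tilt}. A violation involving both $\rho$ and $\rho'$ thus requires $\mathcal D+\sigma\max|\xi|\ge c\sigma^2$, where the maximum is over all eigenvalues. By Markov's inequality this also has probability $O(1/\sigma)$.

\paragraph{Step 2: good data give patterns.}
For good data, each array $X^\rho$ interlaces strictly, and its strands are ordered in the same way as its entries. Fix $t$ and read the white ends on level $t$ and the black ends on level $t-1$ from bottom to top. Each strand with $\rho<\rho_t$ that is present contributes white, then black. The strands with $\rho=\rho_t$ contribute white, black, \dots, white, by interlacing. Each strand with $\rho>\rho_t$ that is present contributes black, then white. The colors alternate, so the strands form a pattern $\omega(\mathbf d)$.

The rank of an edge on its level determines the strand to which it belongs. Hence $\mathbf d\mapsto\omega(\mathbf d)$ is injective on good data. Let $\rho(s)$ be the multiplier of the strand containing $u_s^T$. Then
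\[
W_T(\omega(\mathbf d))\prod_{s=1}^TH_{\rho(s)}(u_s^T)=\prod_{\rho,r,s}\wt(\gamma_s^{\rho,r}).
\]
There are $r$ strands of type $(\rho,r)$, so Lemma~\ref{lem:exact} becomes
\begin{equation}\label{eq:good}
\PP_+(\omega(\mathbf d))=\prod_{\rho,r,s}\nu_{\rho,r}(\gamma_s^{\rho,r})\cdot\left|\det\left[\frac{(q_{\rho,d}(S)\chi)(u_s^T)}{H_{\rho(s)}(u_s^T)}\right]_{s,(\rho,d)}\right| .
\end{equation}

\paragraph{Step 3: the determinant.}
The numbers $\lfloor u_s^T/k\rfloor$ are the entries of the top rows $X^{\rho,R_\rho}$. Put
\[
\xi_s=\frac{\lfloor u_s^T/k\rfloor-m(\rho(s))}{\sigma(\rho(s))},\qquad \varepsilon=\prod_{\rho\in\mathcal P}\sigma(\rho)^{-R_\rho(R_\rho+1)/2}.
\]
The coefficients $L_{\rho',d'}(q_{\rho,d})$ are unchanged when all multipliers are scaled by the same factor, so they are $O(1)$. By \eqref{eq:q}, duality and Lemma~\ref{lem:llt}, the entry in row $s$ and column $(\rho,d)$ is
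\[
\begin{cases}
\sigma(\rho)^{-d-1}\big(\He_d(\xi_s)\varphi(\xi_s)+O(\sigma^{-1}e^{-|\xi_s|/2})\big),&\rho=\rho(s),\\[2pt]
O\big(\sigma^{-R_{\rho(s)}-1}e^{-|\xi_s|/2}\big),&\rho\ne\rho(s).
\end{cases}
\]
Consider a term in the expansion of the determinant. If the $R_\rho$ rows with $\rho(s)=\rho$ use the columns $(\rho,d)$, they contribute the power $1+2+\dots+R_\rho$ of $\sigma^{-1}$. If they use any other column, they contribute a strictly larger power. So only the diagonal blocks matter to leading order, and these are Vandermonde determinants. The absolute value in \eqref{eq:good} therefore equals
\begin{equation}\label{eq:density}
\varepsilon\Bigg(\prod_{\substack{s<s'\\ \rho(s)=\rho(s')}}(\xi_{s'}-\xi_s)\prod_{s=1}^T\varphi(\xi_s)+O\Big(\sigma^{-1}e^{-\sum_s|\xi_s|/2}\Big)\Bigg).
\end{equation}

\paragraph{Step 4: summation.}
For good data, the eigenvalues that produce the given $X^{\rho,r}_s$ in \eqref{eq:model} form a box of volume $\varepsilon$ inside the interlacing region. By \eqref{eq:gue}, the probability of this box is also of the form \eqref{eq:density}. Thus
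\[
|\QQ(\mathbf d)-\PP_+(\omega(\mathbf d))|\le\frac{C\varepsilon}\sigma\,e^{-\sum_s|\xi_s|/2}\prod_{\rho,r,s}\nu_{\rho,r}(\gamma_s^{\rho,r}).
\]
We sum this over good data. The sum over the marks is at most $1$. Given the top rows, each remaining $X_s^{\rho,r}$ has at most $C\sigma(1+\max_s|\xi_s|)$ possible values. The sum over the top rows is a Riemann sum with mesh of order $1/\sigma$. Each variable $X^{\rho,r}_s$ thus contributes one factor $\sigma$, and these factors cancel $\varepsilon$. The total is $O(1/\sigma)$.

By Step 1 and injectivity, $\QQ(\mathcal A)\le\PP_+(\mathcal A)+C/\sigma$ for every event $\mathcal A$. This proves Theorem~\ref{thm:plus}.\qed

\section{The parameters $\tau$ and $\sigma^2$}\label{sec:param}

\subsection{Bounded weights}

\begin{proposition}\label{prop:var}
If $n>k$ and all weights lie in $[K^{-1},K]$, then $\sigma^2\ge c(k,K)\,n$.
\end{proposition}

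\begin{proof}
In the pattern of depth $n$, condition on all $(v_s^t,u_s^t)$ with $s\ge2$. The remaining variables satisfy $n\ge v_1^1\ge u_1^1\ge v_1^2\ge\dots\ge u_1^n=0$. There are at most $\binom{3n}n\le8^n$ choices for them, and by \eqref{eq:pattern} the choice in which all vanish is allowed. The conditional weight of a choice is
\[
g_1(v_1^1)\prod_{t=1}^nA_t(v_1^t,u_1^t)\prod_{t=2}^nh_t(u_1^{t-1})g_t(v_1^t).
\]
For $v\le u$ we have $h_t(u)g_t(v)=c_t(u)^{-1}\prod_{x=v}^{u-1}d_t(x)/c_t(x)$. So the conditional weight is a product of at most $6n$ edge weights and inverse edge weights. Hence $\PP(u_1^1=0)\ge(8K^{12})^{-n}$. Reflecting the diamond gives the same bound for $\PP(u_1^1=n-1)$.

Now $Y$ is a sum of $D=\lfloor(n-1)/k\rfloor\ge n/(2k)$ independent Bernoulli variables, with parameters $q_i$, say. We have $\prod_iq_i(1-q_i)=\PP(Y=0)\PP(Y=D)\ge(8K^{12})^{-2n}$. The inequality of arithmetic and geometric means gives
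\[
\sigma^2=\sum_{i=1}^Dq_i(1-q_i)\ge\frac n{2k}(8K^{12})^{-4k}.\qedhere
\]
\end{proof}

\subsection{Doubly periodic weights}\label{sec:dp}

For a finitely supported $f$, let $\hat f(z)\in\CC^k$ have components $\hat f_j(z)=\sum_Xf(j+kX)z^X$, $0\le j<k$. A banded matrix $A$ that commutes with $S$ has a $k\times k$ symbol $\hat A(z)$, defined by $\widehat{Af}=\hat A\hat f$.

Assume that the weights have period $\ell$ in $t$ and do not depend on $n$. In this subsection constants may depend on the weights. Put
\[
\Phi=\hat B_2^{-1}\hat A_2\cdots\hat B_{\ell+1}^{-1}\hat A_{\ell+1},\qquad P(z,w)=\det(wI-\Phi(z))\prod_{t=1}^\ell\det\hat B_t(z).
\]
In $\hat A_t$ and $\hat B_t$ the variable $z$ occurs only in the first row, and both determinants have degree one and a nonzero constant term. Dividing the first rows by $z$ shows that $\Phi(\infty)$ is finite and invertible.

Up to signs, $P$ is the determinant of the block cyclic Kasteleyn matrix of a fundamental domain, that is, the characteristic polynomial of the dimer model. Its Newton polygon is $[0,\ell]\times[0,k]$. By \cite[Theorem 5.1]{KOS}, it defines a possibly singular Harnack curve for all positive weights. Such a polynomial is irreducible \cite[Theorem 1 and its proof]{MR}. The normalized compactification $\mathcal R$ of $\{P=0\}$ is therefore a connected compact Riemann surface, on which $z$ has degree $k$ and $w$ has degree $\ell$.

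Let $(w)_0$ be the divisor of zeros of $w$ and $(z)_\infty$ the divisor of poles of $z$. Their supports are disjoint, and $D=\ell^{-1}(w)_0-k^{-1}(z)_\infty$ has degree zero. Let $G$ be the real function on $\mathcal R$, unique up to a constant, whose distributional Laplacian is $2\pi D$. It plays the role of the action function of \cite{BBo,BBr}. Define
\begin{equation}\label{eq:constants}
U(z)=\max_{p\in\mathcal R:\ z(p)=z}G(p),\qquad\tau_\rho=\rho\frac{d}{d\rho}U(\rho),\qquad\varsigma_\rho^2=\Big(\rho\frac d{d\rho}\Big)^2U(\rho).
\end{equation}

\begin{proposition}\label{prop:constants}
The function $U$ is harmonic in $\Omega=\CC\setminus(-\infty,0]$. For every $\rho>0$ we have $\varsigma_\rho^2>0$ and
\[
m(\rho)=n\tau_\rho+O(1),\qquad\sigma(\rho)^2=n\varsigma_\rho^2+O(1).
\]
\end{proposition}

\begin{proof}
Put $f^1=M_1\delta_0$ and $f^t=M_t\tilde B_t\cdots\tilde B_2\delta_0$. These functions are supported in $\{0,\dots,n-1\}$, and $B_tf^{t-1}=A_tf^t$ by \eqref{eq:inter}. With $N=\lfloor(n-1)/\ell\rfloor\ge n/\ell-1$, we obtain
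\begin{equation}\label{eq:transfer}
\hat f^1=\Phi^N\hat f^{1+N\ell},
\end{equation}
where both vectors are polynomials of degree at most $n/k$.

Let $\phi=g_1A_1$ and $F_n=\sum_{j=0}^{k-1}\phi(j)\hat f_j^1$. Then $F_n(\rho)$ is a constant multiple of $\EE(\rho/\rho_1)^Y$. So $m(\rho)$ and $\sigma(\rho)^2$ are the first two derivatives of $\log F_n(\rho)$ with respect to $\log\rho$. By Lemma~\ref{lem:tp}(a), $F_n+s\hat f_j^1$ has no zeros in $\Omega$ for any $s\ge0$. Hence $\hat f_j^1/F_n$ is holomorphic in $\Omega$ and omits $(-\infty,0)$. At $z=1$ it is bounded by $1/\phi(j)$. By Montel's theorem these ratios are locally bounded, uniformly in $n$. Thus, locally uniformly in $\Omega$,
\begin{equation}\label{eq:montel}
\log|F_n|=\log\|\hat f^1\|+O(1).
\end{equation}

Choose a nonzero row vector $\mathbf l$ of meromorphic functions on $\mathcal R$ with $\mathbf l\Phi=w\mathbf l$. Let $\mathcal V(z)$ be the matrix whose rows are the values of $\mathbf l$ at the $k$ points above $z$. It is finite and invertible for all but finitely many $z$, since the eigenvalues are generically distinct. Its entries are algebraic, so $\log\|\mathcal V^{\pm1}\|$ are locally integrable. In particular, the meromorphic function $\Theta_n=\mathbf l\,\hat f^1$ on $\mathcal R$ is not identically zero.

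By \eqref{eq:transfer}, $\Theta_n=w^N\mathbf l\,\hat f^{1+N\ell}$. Using this form at the zeros of $w$ and the definition at all other points, we get
\[
\operatorname{div}\Theta_n\ge nD-D_0,
\]
where $D_0$ is the sum of $(w)_0$ and the pole divisors of the components of $\mathbf l$. The real divisor $\operatorname{div}\Theta_n-nD$ has degree zero and is at least $-D_0$. Its total variation is therefore at most $2\deg D_0$. Up to the factor $2\pi$, it is the Laplacian of $\log|\Theta_n|-nG$. The Green functions of a compact surface are bounded in $L^1$, so there are constants $e_n$ such that $\log|\Theta_n|-nG-e_n$ is bounded in $L^1(\mathcal R)$.

The components of $\mathcal V(z)\hat f^1(z)$ are the values of $\Theta_n$ above $z$. Taking the maximum over these points and using \eqref{eq:montel}, we find that
\[
\log|F_n|-nU-e_n\quad\text{is bounded in }L^1_{\mathrm{loc}}(\Omega).
\]
Dividing by $n$ shows that $U$ is an $L^1_{\mathrm{loc}}$ limit of harmonic functions. Since $U$ is continuous with values in $[-\infty,\infty)$, it is harmonic. Then $\log|F_n|-nU-e_n$ is harmonic as well, so its derivatives are locally bounded, uniformly in $n$. This proves both expansions. Positivity of $\varsigma_\rho^2$ follows from Proposition~\ref{prop:var} and \eqref{eq:tilt}.
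\end{proof}

\subsection{The weights of Berggren and Bradinoff}\label{sec:k2}

For \eqref{eq:bb} the parameters are elementary, even without horizontal periodicity. Put
\[
(\eta_1,\eta_2,\eta_3,\eta_4,\dots)=(\alpha_n,\beta_{n-1}^{-1},\alpha_{n-1},\beta_{n-2}^{-1},\dots),\qquad p_i=\frac{\eta_i\eta_{i+1}}{1+\eta_i\eta_{i+1}},\qquad\pi_i=(1-p_i)p_{i+1}.
\]

\begin{proposition}\label{prop:k2}
For the weights \eqref{eq:bb} with arbitrary $\alpha_i,\beta_i>0$,
\[
m=\sum_{i=1}^{n-2}\pi_i,\qquad\sigma^2=\sum_{i=1}^{n-2}\pi_i(1-\pi_i)-2\sum_{i=1}^{n-3}\pi_i\pi_{i+1}.
\]
\end{proposition}

\begin{proof}
Let $A[\eta]$ and $B[\eta]$ be the step and difference matrices with $b=d=1$ and with $a=c$ equal to $\eta^{-1}$ at even heights and to $\eta$ at odd heights. Direct multiplication gives $B[\eta]A[\eta^{-1}]=S-I=A[\eta]B[\eta^{-1}]$. We may therefore take for $M_t$ the product of the first $n-t$ terms of
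\begin{equation}\label{eq:Mk2}
A[\beta_{n-t}^{-1}],\ A[\alpha_{n-t}],\ A[\beta_{n-t-1}^{-1}],\ A[\alpha_{n-t-1}],\ \dots
\end{equation}
Indeed, write $A_tM_t=M'A[\eta]$, where $A[\eta]$ is the last factor. Then $M_{t-1}=A[\beta_{n+1-t}^{-1}]M'$, and so $B_tM_{t-1}=M'(S-I)=A_tM_tB[\eta^{-1}]$.

Thus $u_1^1$ is the endpoint of a walk from $0$ with steps $0$ and $1$, weighted successively by $A[\eta_n],\dots,A[\eta_2]$ and at its endpoint by $g_1A[\eta_1]$. The walk is determined by its successive parities $\epsilon_n=0,\epsilon_{n-1},\dots,\epsilon_1$. In $A[\eta]$, the step from parity $\epsilon$ to parity $\epsilon'$ has weight $\eta^{\epsilon+\epsilon'-1}$, and $g_1$ has period $2$. So $\epsilon_1,\dots,\epsilon_{n-1}$ are independent, with $\PP(\epsilon_i=1)=p_i$. Finally, $Y$ counts the steps from an odd to an even height, so $Y=\sum_{i=1}^{n-2}(1-\epsilon_i)\epsilon_{i+1}$. Neighboring terms have product zero, and all other pairs of terms are independent.
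\end{proof}

\begin{remark}
For period $\ell$ and $n=2\ell N$, the constants called $\tau$ and $\sigma^2$ in \cite{BBr} are thus $\sum_{i=1}^{2\ell}\pi_i$ and $\sum_{i=1}^{2\ell}\pi_i(1-\pi_i-2\pi_{i+1})$. The first agrees with \cite[Proposition 5.1]{BBr}. The closed formula given there for the second differs from ours. For uniform weights it gives $\ell/4$, whereas $u_1^1$ is then binomial with parameters $n-1$ and $1/2$, which gives $\ell/8$.
\end{remark}

\section{The two-periodic Aztec diamond with a growing weight}\label{sec:two}

\begin{proof}[Proof of Theorem~\ref{thm:two}(i)]
The sequence $p_i$ repeats $\theta,\frac12,1-\theta,\frac12$, with $\theta=\sa^2/(1+\sa^2)$. Proposition~\ref{prop:k2} gives $m=N+O(1)$ and $\sigma^2=N(\sa+\sa^{-1})^{-2}+O(1)$, uniformly in $\sa$. Now apply Corollary~\ref{cor:conj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(ii)]
Here $\sa\to\infty$. The limits form a consistent family of probability measures \cite{BK}, so we may take $T=4L$. Put $N'=N-L$ and $\sfc=\sa+\sa^{-1}$. By \eqref{eq:Mk2}, $M_T=V^{N'}$, where $V=A[\sa^{-1}]A[\sa]A[\sa]A[\sa^{-1}]$ has the symbol
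\[
\hat V(z)=\begin{pmatrix}(1+z)^2+4\sa^2z&2\sfc z(1+z)\\2\sfc(1+z)&(1+z)^2+4\sa^{-2}z\end{pmatrix}.
\]
Its trace is $4\sfc^2z+2(z-1)^2$ and its determinant is $(z-1)^4$. All estimates below are uniform on $\frac12\le|z|\le2$. The eigenvalues are
\[
w_+=4\sfc^2z+2(z-1)^2+O(\sa^{-2}),\qquad w_-=(z-1)^4/w_+ .
\]
The left and right eigenvectors for $w_+$ are $(1,l)$ and $(1,l/z)^{\mathsf T}$, where
\begin{equation}\label{eq:l}
l=\frac{2\sfc z(1+z)}{w_+-(1+z)^2-4\sa^{-2}z}=\frac{\sfc}{2\sa^2}(1+z)\Big(1-\frac{(1+z)^2}{4\sa^2z}+O(\sa^{-4})\Big).
\end{equation}
For a finitely supported $f$, put $\Lambda f=\hat f_0+l\hat f_1$.

\emph{Step 1: a basis.} We claim that there are functions $f^{(j)}$, $-L\le j<3L$, supported in $\{0,\dots,T-1\}$ and bounded by a fixed power of $\sa$, such that $\Lambda f^{(j)}\to z^j$.

Let $L=1$. The images of $\delta_0,\dots,\delta_3$ are $1,l,z,zl$. Put $\tilde l=2\sa^2l/\sfc$. By \eqref{eq:l}, $z\tilde l\to z+z^2$ and $4\sa^2(1+z-\tilde l)\to(1+z)^3/z$. Together with $1$ and $z$, these limits have the same span as $z^{-1},1,z,z^2$. This proves the claim for $L=1$.

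For general $L$, let $V^*=4\sfc^2S+2(S-I)^2-V$. Then $\Lambda Vf=w_+\Lambda f$ and $\Lambda V^*f=w_-\Lambda f$. Both $V$ and $V^*$ extend supports only upwards, by at most $4$. Apply $(V/4\sfc^2)^i(4\sfc^2V^*)^{L-1-i}$, for $0\le i<L$, to the four functions just found. The images under $\Lambda$ converge to
\[
z^{i+j}\big((z-1)^4/z\big)^{L-1-i},\qquad0\le i<L,\quad-1\le j\le2 .
\]
These $4L$ functions lie in the span of $z^{-L},\dots,z^{3L-1}$. They are linearly independent, because a nonzero combination with fixed $i$ vanishes at $z=1$ to an order between $4(L-1-i)$ and $4(L-1-i)+3$. A constant change of basis now proves the claim. For large $\sa$, the $f^{(j)}$ form a basis of the span of $\delta_0,\dots,\delta_{T-1}$.

\emph{Step 2: the columns of the determinant.} The function $h_{T+1}$ equals $\sa$ at even heights and $1$ at odd heights. Put
\[
F^{(j)}(x)=\frac{\sa}{(4\sfc^2)^{N'}}\,\frac{(V^{N'}f^{(j)})(x+2N')}{h_{T+1}(x)} .
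\]
Decompose $\hat V^{N'}$ along its eigenvectors. The contribution of $w_-$ to $\hat F^{(j)}$ is at most $(C\sa^{-4})^{N'}$ times a fixed power of $\sa$, so it tends to zero. Hence
\[
\hat F^{(j)}(z)=\Big(\frac{w_+}{4\sfc^2z}\Big)^{N'}\frac{\Lambda f^{(j)}}{1+l^2/z}\begin{pmatrix}1\\ \sa l/z\end{pmatrix}+o(1)\longrightarrow z^je^{\vartheta(z+z^{-1}-2)}\begin{pmatrix}1\\(1+z)/(2z)\end{pmatrix}.
\]
By Cauchy's formula, $F^{(j)}(2X)\to p_\vartheta(X-j)$ and $|F^{(j)}(x)|\le C2^{-|x|/2}$.

\emph{Step 3: the limit.} Let $v-u\in\{0,1\}$. Up to a factor depending only on $t$ and $\sa$, the product $g_t(v)A_t(v,u)h_{t+1}(u)$ equals $1$ if $u\equiv t\pmod2$ and $\sa^{-2}$ otherwise. By Proposition~\ref{prop:law} and Step 1, the law of the pattern translated by $-2N'$ is therefore proportional to
\[
\sa^{-2\#\{(s,t):\ u_s^t\not\equiv t\ (\mathrm{mod}\ 2)\}}\,\det[F^{(j)}(u_s^T)]_{s,j}.
\]
The number of patterns with a given $u^T$ grows polynomially in $u^T$. By dominated convergence, these weights converge in $\ell^1$, and the limit is supported on patterns with $u_s^t\equiv t\pmod 2$ for all $s,t$.

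For such parities, \eqref{eq:pattern} holds if and only if $u_s^t<u_s^{t-1}<u_{s+1}^t$, whatever the choice of $v_s^t-u_s^t\in\{0,1\}$. Summing over $v$ thus gives a constant factor. In the translated coordinates, the parametrization of the theorem reads $u_s^t=2L-t+2(s-1)+2\lambda_s^t$. Strict interlacing of $u$ becomes $\lambda_s^t\le\lambda_s^{t-1}\le\lambda_{s+1}^t$. With $j=s'-1-L$, the limiting determinant is $\det[p_\vartheta(\lambda_s^T+s-s')]$. These determinants sum to $1$ over all such arrays, which completes the proof.
\end{proof}

\end{document}
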